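\documentclass[11pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Tc}{\mathcal{T}}
\newcommand{\setpa}{\mathbb{P}}

\begin{document}

\title{Recovering Partitions from Splits by Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In phylogenetics, a multiset of partitions of a set $X$ is often converted
into a multiset of splits by setting each part against its complement.
Huber, Moulton, Semple and Wu proved that a compatible multiset of splits
arises in this way exactly when its tree is even, and that it then comes
from a unique strongly compatible multiset of partitions. We give a short
proof of this theorem. It reads the partitions directly from the splits by
a parity count on three elements of $X$, and needs no induction. The same
count also characterizes the largest multisets of partitions that give
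rise to a given tree.
\end{abstract}

\maketitle

\section{Introduction}

A multi-state character on a set $X$ of species can be regarded as a
partition of $X$. To apply methods designed for two-state data to a
multiset $\Pi$ of such partitions, one can replace every part $A$ of every
partition by the split $A|(X-A)$. This produces a multiset $\Sigma_\Pi$ of
splits. Which trees have their splits produced in this way, and how much
of $\Pi$ can be recovered from the tree?

The main theorem of Huber, Moulton, Semple and Wu
\cite[Theorem~4.2]{HMSW14} addresses both questions. The trees that occur
are those in which any two labelled vertices are an even distance apart.
Such a tree may come from many multisets $\Pi$, but exactly one of them is
\emph{strongly compatible}, meaning that any two of its members have a
part each that together cover $X$.

For example, on $X=\{1,2,3,4\}$ the systems
$$
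\Pi=\{1|2|34,\ 3|124,\ 4|123\}
\quad\text{and}\quad
\Pi'=\{1|2|3|4,\ 12|3|4\}
$$
both produce the splits $1|234$, $2|134$, $12|34$ once and the splits
$3|124$, $4|123$ twice. Only $\Pi$ is strongly compatible, and it can be
found from the splits as follows. An odd number of splits separate $1$
from $\{2,3\}$, and this forces some partition to put $1$, $2$, $3$ in
three different parts. Its parts are the maximal sides of splits that
contain at most one of $1$, $2$, $3$, namely $\{1\}$, $\{2\}$ and
$\{3,4\}$. The splits that remain come in equal pairs, and each pair gives
a partition with two parts. We shall see that this method always works.

The paper is organized as follows. After giving the definitions in
Section~\ref{prelim}, we prove the theorem in Section~\ref{even}
(Theorem~\ref{main}). Its difficult part is uniqueness. In \cite{HMSW14},
which contains the only earlier proof known to us, this rests on two
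lemmas about edge sets that display partitions, a case analysis at a leaf,
and an induction by edge contraction. We replace all of these by two
observations about sets (Lemmas~\ref{count} and~\ref{small}), neither of
which involves a tree. The easy implications are due to \cite{HMSW14}: we
keep their construction from the odd vertices, and their count of zero or
two splits per partition is a special case of Lemma~\ref{count}.
Section~\ref{max} is a by-product and is not needed for the main theorem.
There the same two lemmas show that the strongly compatible system has
maximum size \cite[Theorem~5.2]{HMSW14}, and they characterize all systems
of that size, a problem raised at the end of \cite[Section~5]{HMSW14}. In
Section~\ref{discussion} we return to a point about repeated partitions.

Some related work should be mentioned. Strong compatibility comes from
Dress, Moulton and Steel \cite{DMS97}, who showed that it characterizes
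the families of characters that admit a certain tree structure. Locating a
vertex of a tree as the median of three leaves is a classical device (see
e.g.\ \cite{SS03}). Closest to our use of it is the work of Qi and Schicho
\cite[Section~2.4]{QS20}, from which we take the notion of a partition
separating a triple. Among the collections of partitions with at least
three parts, they characterize those induced by the interior vertices of a
phylogenetic tree by the property that every triple is separated exactly
once. We use no result from \cite{DMS97} or \cite{QS20}.

\section{Preliminaries}
\label{prelim}

\noindent{\bf Partition systems and split systems.}
Let $X$ be a finite set with $|X|\ge 2$. As in \cite{HMSW14}, a
\emph{partition} of $X$ has at least two parts, all non-empty. A
\emph{split} is a partition with two parts, which we call its
\emph{sides}. A \emph{partition system} is a finite multiset of partitions
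of $X$, and a \emph{split system} is a finite multiset of splits. Members
of a multiset are always counted with multiplicity, so two copies of one
partition are two members.

A partition $\pi$ \emph{contributes} the split $A|(X-A)$ for each
$A\in\pi$. In particular, a partition with two parts contributes itself
twice. For a partition system $\Pi$, the multiset of all splits
contributed by its members is $\Sigma_\Pi$. We write $\setpa(\Sigma)$ for
the set of partition systems $\Pi$ with $\Sigma_\Pi=\Sigma$.

\medskip
\noindent{\bf Strong compatibility.}
A partition system is \emph{strongly compatible} if for any two of its
members $\pi$ and $\rho$ there are $A\in\pi$ and $B\in\rho$ with
$A\cup B=X$. The definition in \cite{HMSW14} exempts the case $\pi=\rho$.
This has to be read as exempting a member paired with itself, and not two
copies of one partition. Otherwise uniqueness would be false, because
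$\{1|2|3,\ 1|2|3\}$ and $\{1|23,\ 2|13,\ 3|12\}$ give the same splits.
Section~\ref{discussion} shows what holds under the other reading.

\medskip
\noindent{\bf Weak $X$-trees.}
A \emph{weak $X$-tree} $\Tc=(T;\phi)$ consists of a finite tree $T$ and a
map $\phi:X\to V(T)$ whose image contains every leaf. The vertices in
$\phi(X)$ are \emph{labelled}. Deleting an edge leaves two components,
whose label sets form a split, and $\Sigma(\Tc)$ is the multiset of these
splits, one for each edge. Similarly, deleting an unlabelled vertex $v$
leaves at least two components, each containing a leaf of $T$. Their label
sets form a partition $\pi(v)$, which contributes precisely the splits of
the edges at $v$.

We call $\Tc$ \emph{even} if the distance between any two labelled
vertices is even. Equivalently, all labelled vertices lie in one class of
the proper $2$-colouring of $T$. The vertices in the other class are then
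called \emph{odd}, and they form the set $V_{\rm odd}(\Tc)$.

A split system $\Sigma$ is \emph{compatible} if any two of its splits have
a side each that are disjoint. By Buneman's theorem \cite{B71} (see
\cite[Theorem~3.1.4]{SS03}, and subdivide edges to allow for repeated
splits), this holds if and only if $\Sigma=\Sigma(\Tc)$ for some weak
$X$-tree $\Tc$, which is then unique up to isomorphism and is denoted by
$\Tc_\Sigma$. We need this result only to give meaning to the notation
$\Tc_\Sigma$.

\section{A Characterization by Parity}
\label{even}

In this section we prove the main theorem. We begin with a count. Given a
split system $\Sigma$, an element $x\in X$ and a non-empty set
$Y\subseteq X-\{x\}$, let $s(x,Y)$ be the number of splits in $\Sigma$
with $x$ on one side and all of $Y$ on the other.

\begin{lemma}\label{count}
Let $\Pi\in\setpa(\Sigma)$, and consider the members of $\Pi$ in which the
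part containing $x$ is disjoint from $Y$. Suppose that $a$ of them have
$Y$ inside a single part and $b$ of them do not. Then
$$s(x,Y)=2a+b.$$
\end{lemma}

\begin{proof}
The split contributed by a part $A$ is counted by $s(x,Y)$ exactly when
$A\cap(Y\cup\{x\})$ equals $\{x\}$ or $Y$. Over all members of $\Pi$,
there are $a+b$ parts of the first kind and $a$ of the second.
\end{proof}

A \emph{triple} is a three-element subset $t$ of $X$. Call a subset of $X$
\emph{$t$-small} if it contains at most one element of $t$, so that every
split has exactly one $t$-small side. A partition \emph{separates} $t$ if
all its parts are $t$-small.

\begin{lemma}\label{small}
Let $\Pi\in\setpa(\Sigma)$ be strongly compatible, and let $\pi$ be a
member that separates a triple $t$. Then no other member separates $t$,
and the parts of $\pi$ are the inclusion-maximal sets among the $t$-small
sides of the splits in $\Sigma$.
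\end{lemma}

\begin{proof}
The $t$-small sides of the splits contributed by $\pi$ are its parts. For
any other member $\rho$, take $A\in\pi$ and $B\in\rho$ with $A\cup B=X$.
As $A$ is $t$-small, $B$ is not. So $\rho$ does not separate $t$, and the
$t$-small sides of the splits contributed by $\rho$ are $X-B$ and the
parts of $\rho$ other than $B$. All of these lie in $X-B\subseteq A$. Thus
every $t$-small side lies in a part of $\pi$. Since no part contains
another, the lemma follows.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.2]{HMSW14}}]\label{main}
For a compatible split system $\Sigma$ on $X$, the following are
equivalent:
\begin{itemize}
\item[{\rm (i)}] $\Tc_\Sigma$ is even;
\item[{\rm (ii)}] $\setpa(\Sigma)$ is non-empty;
\item[{\rm (iii)}] $\setpa(\Sigma)$ contains a strongly compatible
partition system.
\end{itemize}
When they hold, the only strongly compatible partition system in
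$\setpa(\Sigma)$ is the multiset
$$\Pi_s=\{\pi(v): v\in V_{\rm odd}(\Tc_\Sigma)\}.$$
\end{theorem}

\begin{proof}
Write $\Tc_\Sigma=(T;\phi)$. Trivially (iii) implies (ii). Assume (ii).
For distinct $x,y\in X$, the distance from $\phi(x)$ to $\phi(y)$ is
$s(x,\{y\})$. This is even by Lemma~\ref{count}, since $b=0$ when $|Y|=1$.
So (i) holds.

Assume (i). Odd vertices are unlabelled and every edge has exactly one odd
end, so $\Pi_s$ is defined and lies in $\setpa(\Sigma)$. If $u$ and $v$
are distinct odd vertices, then the component of $T-u$ containing $v$ and
the component of $T-v$ containing $u$ together cover $V(T)$. Their label
sets are parts of $\pi(u)$ and $\pi(v)$ with union $X$. So $\Pi_s$ is
strongly compatible and (iii) holds.

For uniqueness, let $\Pi,\Pi'\in\setpa(\Sigma)$ be strongly compatible.
Let $\pi\in\Pi$ have at least three parts, and choose a triple
$t=\{x,y,z\}$ that it separates. For $Y=\{y,z\}$, the number $b$ in
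Lemma~\ref{count} is the number of members separating $t$, so this number
has the same parity for $\Pi$ and $\Pi'$. For $\Pi$ it is one, by
Lemma~\ref{small}. Hence some $\pi'\in\Pi'$ separates $t$. By
Lemma~\ref{small} again, both $\pi$ and $\pi'$ consist of the maximal
$t$-small sides of the splits in $\Sigma$. So $\pi=\pi'$, and this
partition occurs exactly once in each system.

By symmetry, $\Pi$ and $\Pi'$ have the same members with at least three
parts. Remove from $\Sigma$ the splits that these contribute. For either
system, what is left consists of two copies of each of its members with
two parts. So these members agree as well, and $\Pi=\Pi'$.
\end{proof}

\section{Partition Systems of Maximum Size}
\label{max}

So far we have applied Lemma~\ref{count} only with $|Y|\le 2$. Allowing
larger sets identifies the largest elements of $\setpa(\Sigma)$. The
inequality in the next result is \cite[Theorem~5.2]{HMSW14}. To our
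knowledge, the description of the case of equality is new.

\begin{theorem}\label{maximum}
Let $\Sigma$ be a compatible split system on $X$ and let
$\Pi\in\setpa(\Sigma)$. Then $|\Pi|\le|\Pi_s|$, with equality if and only
if no triple is separated by two members of $\Pi$.
\end{theorem}

\begin{proof}
List $X$ as $x_1,\dots,x_n$ in any order. For $2\le i\le n$, put
$Y_i=\{x_1,\dots,x_{i-1}\}$ and write $s(x_i,Y_i)=2a_i+b_i$ as in
Lemma~\ref{count}. Each member of $\Pi$ is counted by exactly one $a_i$,
namely for the least $i$ such that $x_i$ is outside the part containing
$x_1$. Hence
\begin{equation}\label{bound}
|\Pi|=\sum_{i=2}^n a_i\le
\sum_{i=2}^n\left\lfloor \frac{s(x_i,Y_i)}{2}\right\rfloor,
\end{equation}
with equality if and only if $b_i\le1$ for all $i$.

Suppose that some $b_i$ counts two members $\pi$ and $\rho$. Then some two
elements of $Y_i$ lie in different parts of both. Indeed, take
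$y,y'\in Y_i$ in different parts of $\pi$. If they share a part of $\rho$,
take $z\in Y_i$ outside that part, and one of the pairs $y,z$ and $y',z$
will do. Adding $x_i$ to such a pair gives a triple separated by both
$\pi$ and $\rho$.

So equality holds in \eqref{bound} whenever no triple is separated twice.
By Lemma~\ref{small} this applies to $\Pi_s$, and therefore the right-hand
side of \eqref{bound} is $|\Pi_s|$ for every ordering of $X$. Finally, if
two members of $\Pi$ separate the same triple, list that triple first.
Then $b_3\ge2$, and so $|\Pi|<|\Pi_s|$.
\end{proof}

In the example of the introduction, both members of $\Pi'$ separate
$\{1,3,4\}$, and accordingly $|\Pi'|<|\Pi|$.

\section{Discussion}
\label{discussion}

Suppose that the covering condition in the definition of strong
compatibility is imposed only on members that differ as partitions. The
resulting version of (iii) follows from ours and implies (ii), so the
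equivalence in Theorem~\ref{main} is unchanged.

Uniqueness then fails only in the way seen in Section~\ref{prelim}. Let
$\Pi\in\setpa(\Sigma)$ satisfy the weaker condition, and suppose that it
contains two copies of a partition $\pi$ with at least three parts.
Replace these two copies by the partitions $A|(X-A)$, one for each
$A\in\pi$. This leaves $\Sigma_\Pi$ unchanged. It also preserves the
weaker condition. Indeed, the new members are coarsenings of $\pi$, so
they inherit the covering condition with every old member different from
$\pi$. They satisfy it with $\pi$ and with each other because
$(X-A)\cup A=(X-A)\cup(X-A')=X$ for distinct $A,A'\in\pi$. After finitely
many replacements, only partitions with two parts are repeated. The system
is then strongly compatible in our sense, and so it equals $\Pi_s$.

Lastly, the bound \eqref{bound} and its case of equality do not use
compatibility. Thus any partition system $\Pi$ in which no triple is
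separated twice has maximum size in $\setpa(\Sigma_\Pi)$, whether or not
its splits fit on a tree. It would be interesting to know for which
natural classes of split systems, beyond the compatible ones, a non-empty
$\setpa(\Sigma)$ always contains such a system.

\end{document}
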